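\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\fj{\mathfrak{j}}
\def\d{\partial}
\def\ddk{\dot\Delta_k}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\vec u}
\newcommand{\vq}{\vec q}
\newcommand{\vh}{\vec h}
\newcommand{\vg}{\vec g}
\newcommand{\vj}{\vec j}
\newcommand{\db}{\delta\!b}
\newcommand{\du}{\delta\!\vec u}
\newcommand{\dk}{\delta\!k}
\renewcommand{\div}{{\rm div}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\begin{document}

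\title[Diffusive limits through a delayed pressure]{Diffusive limits for a barotropic radiative flow through a delayed pressure law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin and Ducomet proved that the barotropic Navier-Stokes equations coupled with the $P1$-approximation of radiative transfer have global solutions for small critical data, with uniform estimates and convergence in the non-equilibrium, equilibrium and Poisson diffusion regimes. We give a short proof that covers all regimes at once. Solving the radiative equations turns the radiative force into a delayed pressure, whose kernel is dominated by a probability density. One energy inequality in two unknowns, valid at every frequency, then replaces the case-by-case study of the linearized system.

The proof works in $\R^n$ and in $\T^n$ for $n\geq2$, and for a larger set of coefficients. It also corrects three terms of the original solution norms.
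\end{abstract}

\maketitle

\section{Introduction}

This note concerns a viscous barotropic fluid that interacts with a gray radiation field in $\Omega=\R^n$ or $\T^n$, $n\geq2$. In the $P1$-approximation, the radiative intensity is an affine function $I_0+\vec\omega\cdot\vec I_1$ of the direction $\vec\omega$. Let $\varrho$ be the density, $\vu$ the velocity and $B(\varrho)$ the equilibrium intensity. For the unknowns $b=B(\varrho)-B(1)$, $j_0=I_0-B(1)$ and $\vj_1=\vec I_1$, the dimensionless model of Danchin and Ducomet \cite{DD2} is
\begin{equation}\label{eq:NSrad}
\left\{\begin{array}{l}
\d_tb+\vu\cdot\nabla b+(1+k_1(b))\div\vu=0,\\[1ex]
\d_t\vu+\vu\cdot\nabla\vu-(1+k_2(b))\cA\vu+(1+k_3(b))\nabla b=\frac{\cL\cM}n(1+k_4(b))\vj_1,\\[1ex]
\ep\d_tj_0+\frac1n\div\vj_1=\cL(b-j_0),\\[1ex]
\ep\d_t\vj_1+\nabla j_0=-\cL\cM\vj_1,
\end{array}\right.
\end{equation}
with data $(b_0,\vu_0,j_{0,0},\vj_{1,0})$. Here $\ep^{-1}$ is the speed of light, $\cL>0$ measures absorption, $\cL_s\geq0$ is the ratio of scattering to absorption, and $\cM:=1+\cL_s$. The functions $k_i$ are smooth with $k_i(0)=0$, and $\cA:=\mu\Delta+(\lambda+\mu)\nabla\div$ with $\mu>0$ and $\nu:=\lambda+2\mu>0$.

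The diffusive limits $\ep\to0$ of such models were studied formally by Lowrie, Morel and Hittinger \cite{LMH}, and for weak solutions by Ducomet and Ne\v casov\'a \cite{DN}. For fixed coefficients, the linear stability condition and global existence in critical spaces are due to Danchin and Ducomet \cite{DD1}. The main result of \cite{DD2} is that small critical solutions of \eqref{eq:NSrad} obey global estimates that are uniform in $\ep$, and converge to solutions of the expected limit systems. Its proof rests on an analysis of a $4\times4$ system of ODEs, with separate arguments for low, middle and high frequencies and for several ranges of coefficients. A similar frequency splitting is used in the more recent work \cite{JLN} on a heat-conducting model with fixed coefficients. We know of no other proof of the result of \cite{DD2}.

Our purpose is to give one in which the $4\times4$ system never appears. The last two equations of \eqref{eq:NSrad} are linear, so we solve them. What remains is a Navier-Stokes system whose pressure depends on the past of the density, and a single pointwise bound on the memory kernel is enough to treat it.

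The other ingredients are borrowed. The solution space and the cross term in the energy come from Danchin \cite{D1}. The unknown $\psi$ of Section \ref{s:global} is a potential for the effective velocity of Haspot \cite{Ha}, which is related to the effective viscous flux of Hoff \cite{Ho}. Uniqueness follows the method of \cite{D2}. Integrating a memory term by parts is a classical device for Volterra equations (see e.g. \cite{Bu}). The passage to the limit by compactness and uniqueness, and the damped modes of Section \ref{s:regimes}, are taken from \cite{DD2}.

\section{Formal asymptotics}\label{s:formal}

The substitution $(t,x)\mapsto(\nu t,\nu x)$ changes $\cA$ into $\cA/\nu$ and $\cL$ into $\nu\cL$. We therefore take $\nu=1$; undoing the substitution gives the $\nu$-dependent statements of \cite{DD2}. Set
\begin{equation}\label{eq:param}
\vq:=\cL\cM\vj_1,\qquad\tau:=\frac\ep\cL,\qquad\theta:=\frac\ep{\cL\cM}\leq\tau,\qquad\sigma:=\frac1{n\cL^2\cM},
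\end{equation}
and abbreviate the first two equations of \eqref{eq:NSrad} as $\d_t(b,\vu)=F(b,\vu,\vq)$. The map $F$ does not involve $\ep$, $\cL$ or $\cM$, and \eqref{eq:NSrad} becomes
\begin{equation}\label{eq:full}
\d_t(b,\vu)=F(b,\vu,\vq),\qquad\tau\d_tj_0+j_0+\sigma\div\vq=b,\qquad\theta\d_t\vq+\vq+\nabla j_0=0.
\end{equation}
The stability condition of \cite{DD1,DD2}, namely $n\cL>\ep(1+\cM^{-1})$, means that $\tau+\theta<n$. We assume throughout that it holds with a fixed margin $\delta\in(0,1)$:
\begin{equation}\label{eq:stab}
\tau+\theta\leq(1-\delta)n.
\end{equation}
Since $\theta^2\leq\tau\theta=n\ep^2\sigma$, we have $\theta\to0$ if $\ep\to0$ and $\sigma$ stays bounded. Hence all the diffusive limit systems have the form
\begin{equation}\label{eq:lim}
\d_t(b,\vu)=F(b,\vu,-\nabla j_0),\qquad\tau\d_tj_0+j_0-\sigma\Delta j_0=b,
\end{equation}
with $\tau,\sigma\geq0$. When dealing with \eqref{eq:lim}, we agree that $\ep=\theta=0$.

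The regimes treated in \cite{DD2} are the following ones.
\begin{itemize}
\item[(N)] \emph{Non-equilibrium:} $\cL\approx\ep$, $\liminf n\cL/\ep>1$ and $\cL^2\cL_s\gtrsim1$. Then $\tau\approx1$ and $\sigma\lesssim1$. If $n\cL/\ep\to\kappa$ and $\cL^2\cL_s\to m\in(0,+\infty]$, the limit is \eqref{eq:lim} with $\tau=n/\kappa$ and $\sigma=1/(nm)$.
\item[(E)] \emph{Equilibrium:} $\cL\to+\infty$ and $\ep\cL\cM\approx1$. Then $\sigma\approx\tau\lesssim\ep$. The limit has $\tau=\sigma=0$, that is, $j_0=b$.
\item[(P)] \emph{Poisson:} $\ep\ll\cL\lesssim\ep^{1/2}$ and $\cL^2\cL_s\approx1$. Then $\tau\to0$ and $\sigma\approx1$. If $\cL^2\cL_s\to m$, the limit has $\tau=0$ and $\sigma=1/(nm)$.
\end{itemize}
In each of them $\cL\cM\to+\infty$, and \eqref{eq:stab} holds for some $\delta$ and all small $\ep$.

Section \ref{s:frame} fixes the notation and Section \ref{s:linear} contains the linear analysis. Global existence for \eqref{eq:NSrad} and \eqref{eq:lim} (Theorems \ref{th:global} and \ref{th:lim}) is then proved under the sole condition \eqref{eq:stab} on the coefficients. Convergence (Theorem \ref{th:conv}) is proved whenever $(\tau,\sigma)$ has a finite limit, so the restrictions $\ep\cL\cM\approx1$ and $\cL\lesssim\ep^{1/2}$ are not needed for it. The three regimes are distinguished only in Section \ref{s:regimes}, where we deduce the weighted radiative estimates of \cite{DD2}. Three terms of those estimates cannot hold as printed. Remarks \ref{r:false} and \ref{r:misprint} explain why, and Theorem \ref{th:regimes} contains their corrected forms. An elementary lemma on the damped oscillator is proved in the appendix.

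\section{Functional framework and outline of the proof}\label{s:frame}

We write the proofs for $\Omega=\R^n$, and give the changes for the torus in Subsection \ref{ss:torus}. Let $(\ddk)_{k\in\Z}$ be the homogeneous Littlewood-Paley decomposition, with $\ddk$ localizing to $2^{k-1}\leq|\xi|\leq2^{k+1}$. We set
$$
s:=\frac n2-1,\qquad|z|_k:=\|\ddk z\|_{L^2},\qquad|z|_{k,p}:=\|\ddk z\|_{L^p(0,T;L^2)},
$$
where $T=+\infty$ unless otherwise specified. The norms of $\dot B^\alpha_{2,r}$ and $\tilde L^p(\dot B^\alpha_{2,r})$ are the $\ell^r(\Z)$ norms of $2^{k\alpha}|z|_k$ and $2^{k\alpha}|z|_{k,p}$, and $B^\alpha$ stands for $\dot B^\alpha_{2,1}$. We denote $\cQ:=\nabla\Delta^{-1}\div$ and $\cP:={\rm Id}-\cQ$.

We use the following standard facts (see \cite[Chap. 2]{BCD}).
\begin{itemize}
\item \emph{Embeddings:} $B^s\hookrightarrow\dot H^s\hookrightarrow L^n$ and $B^{s+1}\hookrightarrow L^\infty$.
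\item \emph{Products:} the product maps $B^\alpha\times B^\beta$ to $B^{\alpha+\beta-n/2}$ if $\alpha,\beta\leq n/2$ and $\alpha+\beta>0$. It maps $B^\alpha\times\dot B^\beta_{2,\infty}$ to $\dot B^{\alpha+\beta-n/2}_{2,\infty}$ if $\alpha\leq n/2$, $\beta<n/2$ and $\alpha+\beta\geq0$. The same holds in the spaces $\tilde L^p$, with H\"older's rule for the time exponents.
\item \emph{Composition:} if $\Phi$ is smooth and $\Phi(0)=0$, then $\|\Phi(z)\|_{B^{s+1}}\leq C(\|z\|_{L^\infty})\|z\|_{B^{s+1}}$ for scalar or vector-valued $z$, and likewise in $\tilde L^\infty(B^{s+1})$.
\item \emph{Commutators:} for $\alpha\in\{s,s+1\}$, the $\ell^r$ norm of $2^{k\alpha}\|[\vec v\cdot\nabla,\ddk]z\|_{L^2}$ is at most $C\|\nabla\vec v\|_{B^{s+1}}\|z\|_{\dot B^\alpha_{2,r}}$.
\end{itemize}

The fluid unknowns are measured in a norm that does not depend on the coefficients:
$$
\|(b,\vu)\|_{E_T}:=\sum_{k\in\Z}2^{ks}\Bigl(|(b,\nabla b,\vu)|_{k,\infty}+\min(1,2^k)|\nabla b|_{k,1}+|\nabla^2\vu|_{k,1}\Bigr).
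$$
The space $E$ consists of the pairs with $(b,\nabla b,\vu)\in C(\R_+;B^s)$ for which this norm is finite with $T=+\infty$. Since $|z|_{k,2}^2\leq|z|_{k,1}|z|_{k,\infty}$, we have
\begin{equation}\label{eq:L2}
\|(b,\vu)\|_{L^2(0,T;B^{s+1})}\leq\sum_k2^{k(s+1)}|(b,\vu)|_{k,2}\lesssim\|(b,\vu)\|_{E_T}.
\end{equation}

The proof has three steps.
\begin{itemize}
\item Step 1: We write $\vq=\vh-\nabla\cK b$, where $\vh$ depends only on the radiative data and $\cK$ is a time convolution. Its kernel is dominated by a probability density with mean $\tau+\theta$.
\item Step 2: The delay acts on the fluid as a negative viscosity of size at most $(\tau+\theta)/n<1$. This gives a linear decay estimate at all frequencies.
\item Step 3: We recover the derivative of $b$ that this estimate misses from a damped transport equation. There the memory term is absorbed because $1/n<1$. Existence and convergence then follow from the same compactness lemma.
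\end{itemize}

\section{Uniform estimates for the linearized equations}\label{s:linear}

Functions of $\xi$ are identified with Fourier multipliers, and $*$ is the convolution in time over $[0,t]$. We set
$$
\rho:=|\xi|,\qquad K:=1+\sigma\rho^2,\qquad H:=\min(K,\cM).
$$

\subsection{The radiative unknowns}\label{ss:rad}

Let $\Gamma(t,\rho)$ be the solution of
\begin{equation}\label{eq:Gamma}
\tau\theta\,\Gamma''+(\tau+\theta)\Gamma'+K\Gamma=0,\qquad\Gamma(0)=0,\quad\tau\theta\,\Gamma'(0)=1.
\end{equation}
The last two equations of \eqref{eq:NSrad} are equivalent to
\begin{equation}\label{eq:Duhamel}
(j_0,\vj_1)(t)=S(t)(j_{0,0},\vj_{1,0})+\tau^{-1}S*(b,0),
\end{equation}
where, as one checks by differentiation,
\begin{equation}\label{eq:S}
S(t)=\begin{pmatrix}\tau(\Gamma+\theta\Gamma')&-\frac{\tau}{n\cL\cM}\Gamma\,\div\\[1ex]
-\frac\tau{\cL\cM}\Gamma\,\nabla&\theta(\Gamma+\tau\Gamma')\cQ+e^{-t/\theta}\cP\end{pmatrix}.
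\end{equation}
If $b=0$, the derivative of $n|\widehat j_0|^2+|\widehat{\vj}_1|^2$ is $-2n\tau^{-1}|\widehat j_0|^2-2\theta^{-1}|\widehat{\vj}_1|^2$. Therefore
\begin{equation}\label{eq:Sbound}
|S(t,\xi)|\lesssim e^{-t/\tau}\quad\hbox{and}\quad|(j_0,\vj_1)|_{k,\infty}\lesssim|(j_{0,0},\vj_{1,0})|_k+|b|_{k,\infty}.
\end{equation}
The next lemma is read off the explicit formula for $\Gamma$ (see the appendix).

\begin{Lemma}\label{l:kernel}
Let $\Gamma_0:=(\tau^{-1}e^{-t/\tau})*(\theta^{-1}e^{-t/\theta})$. For all $t,\rho\geq0$,
\begin{gather}
|\Gamma(t,\rho)|\leq\Gamma_0(t),\label{eq:dom}\\
\sqrt{KH}\,|\Gamma|+\tau|\Gamma'|\lesssim\pi(t,\rho):=\frac H\tau e^{-\frac{Ht}{2\tau}}+\frac1\theta e^{-\frac t{4\theta}}.\label{eq:fine}
\end{gather}
\end{Lemma}

We write $\Phi\prec W$ if $|\Phi(t,\xi)|\lesssim W(\rho)\pi(t,\rho)$. On the $k$-th dyadic annulus, $K$, $H$ and all the weights $W$ below are comparable to their values at $\rho=2^k$. In particular, $\pi$ is bounded there by a function of $t$ whose integral is $\lesssim1$. Hence $\Phi\prec W$ implies
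\begin{equation}\label{eq:prec}
|\Phi z_0|_{k,1}\lesssim W(2^k)|z_0|_k\quad\hbox{and}\quad|\Phi*z|_{k,1}\lesssim W(2^k)|z|_{k,1}.
\end{equation}

The second line of \eqref{eq:Duhamel}, multiplied by $\cL\cM$, is
\begin{equation}\label{eq:q}
\vq=\vh-\nabla\cK b\quad\hbox{with}\quad\cK b:=\Gamma*b
\end{equation}
and
$$
\vh:=-\tau\Gamma\nabla j_{0,0}+\ep(\Gamma+\tau\Gamma')\cQ\vj_{1,0}+\ep\theta^{-1}e^{-t/\theta}\cP\vj_{1,0}.
$$
As $\Gamma_0$ has integral $1$, Inequality \eqref{eq:dom} gives
\begin{equation}\label{eq:K}
|\cK z|_{k,p}\leq|z|_{k,p}\quad\hbox{for all }k,\ p\hbox{ and }T.
\end{equation}
The inequality $\sigma\rho^2\leq K$ can be written
\begin{equation}\label{eq:rho}
\rho\leq\cL\sqrt{nK\cM}.
\end{equation}
Thus \eqref{eq:fine} yields $\tau\rho\Gamma\prec\tau\rho/K+\ep$ and $\Gamma+\tau\Gamma'\prec1$, whence
\begin{equation}\label{eq:h}
\|\vh\|_{L^1(\R_+;B^s)}\lesssim\tau\|\nabla K^{-1}j_{0,0}\|_{B^s}+\ep\|(j_{0,0},\vj_{1,0})\|_{B^s}.
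\end{equation}

The limit system \eqref{eq:lim} has the same structure, with $\vq:=-\nabla j_0$. If $\tau>0$, take $\Gamma:=\tau^{-1}e^{-Kt/\tau}$, $\Gamma_0:=\tau^{-1}e^{-t/\tau}$ and $\vh:=-\tau\Gamma\nabla j_{0,0}$. If $\tau=0$, let $\Gamma_0$ be the Dirac mass at $0$, $\Gamma:=K^{-1}\Gamma_0$ and $\vh:=0$. Then \eqref{eq:dom}, \eqref{eq:q}, \eqref{eq:K} and \eqref{eq:h} are immediate. In all cases,
\begin{equation}\label{eq:moments}
\int_0^\infty\Gamma\,dt=\frac1K,\qquad\int_0^\infty e^{\alpha t}\,\Gamma_0\,dt=\frac1{(1-\alpha\tau)(1-\alpha\theta)}\leq\frac1{1-\alpha(\tau+\theta)}
\end{equation}
for $0\leq\alpha\leq1/n$. When $\theta>0$, the first identity follows by integrating \eqref{eq:Gamma}.

\subsection{The fluid unknowns}

By \eqref{eq:q}, the linearized fluid equations are
\begin{equation}\label{eq:lin}
\d_tb+\div\vu=f,\qquad\d_t\vu-\cA\vu+\nabla b+\tfrac1n\nabla\cK b=\vg.
\end{equation}
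If $f=0$ and $\vg=0$, the Fourier transforms of $b$ and $|D|^{-1}\div\vu$, which we denote by $b$ and $d$, satisfy
\begin{equation}\label{eq:ode}
b'+\rho d=0,\qquad d'+\rho^2d-\rho b-\tfrac\rho n\,\Gamma*b=0.
\end{equation}
The following estimate is the heart of the proof.

\begin{Proposition}\label{p:decay}
Under \eqref{eq:stab}, there are $c,C>0$ depending only on $n$ and $\delta$ such that the solutions of \eqref{eq:ode} satisfy
$$
|(b,d)(t)|\leq Ce^{-c\min(1,\rho^2)t}\,|(b,d)(0)|\quad\hbox{for all }t\geq0\hbox{ and }\rho>0.
$$
\end{Proposition}

\begin{proof}
Let $G(t):=\int_{(t,\infty)}\Gamma$ and $v:=\rho d$. Integrating by parts gives $\Gamma*b=K^{-1}b+G*v-G\,b(0)$, so that
$$
b'=-v,\qquad d'=\rho(ab-v+r),
$$
with $a:=1+\frac1{nK}\in[1,\frac32]$ and $r:=\frac1n\bigl(G*v-G\,b(0)\bigr)$.

Let $\beta\in(0,1/n]$, to be fixed below, $\varpi:=\rho^2/(1+\rho^2)$ and $\alpha:=\beta\varpi/4$. The energy
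$$
\cE:=a|b|^2+|d|^2-\frac{2\beta\rho}{1+\rho^2}\Re(b\bar d)
$$
lies between $\frac12|(b,d)|^2$ and $2|(b,d)|^2$. We have
\begin{align*}
\bigl(a|b|^2+|d|^2\bigr)'&=-2|v|^2+2\Re(r\bar v)\leq-|v|^2+|r|^2,\\
-\frac\rho{1+\rho^2}\bigl(\Re(b\bar d)\bigr)'&=\frac{|v|^2}{1+\rho^2}-\varpi\Re\bigl(\bar b(ab-v+r)\bigr)\leq2|v|^2+|r|^2-\frac\varpi2|b|^2.
\end{align*}
Since $|v|^2\geq\varpi|d|^2$, it follows that
\begin{equation}\label{eq:energy}
\cE'+2\alpha\cE\leq-(1-5\beta)|v|^2+(1+2\beta)|r|^2.
\end{equation}

Next, \eqref{eq:dom} and \eqref{eq:moments} give $|G|\leq1$ and
$$
\|e^{\alpha t}G\|_{L^1}\leq\int_0^\infty\frac{e^{\alpha t}-1}\alpha\,\Gamma_0\,dt\leq\frac{\tau+\theta}{1-\alpha(\tau+\theta)}\leq n\gamma,\qquad\gamma:=\frac{1-\delta}{1-n\beta/4}\cdotp
$$
In the same way, $\|e^{\alpha t}G\|_{L^2}^2\leq\|e^{2\alpha t}G\|_{L^1}\leq2n\leq n^2$. With $V:=\|e^{\alpha t}v\|_{L^2(0,T)}$, Young's inequality thus gives $\|e^{\alpha t}r\|_{L^2(0,T)}\leq\gamma V+|b(0)|$. Integrating \eqref{eq:energy}, we get
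$$
e^{2\alpha T}\cE(T)\leq\cE(0)-(1-5\beta)V^2+(1+2\beta)\bigl(\gamma V+|b(0)|\bigr)^2.
$$
Fix $\beta=\beta(n,\delta)$ so small that $(1+2\beta)\gamma^2<1-5\beta$. Then the right-hand side is at most $\cE(0)+C|b(0)|^2$, whatever the value of $V$.
\end{proof}

System \eqref{eq:ode} is of convolution type, so Duhamel's formula applies to it: if $R(t)$ is its matrix solution with $R(0)={\rm Id}$, a source term contributes its convolution with $R$. Moreover, $\cP\vu$ solves a heat equation. By Plancherel's theorem, the solutions of \eqref{eq:lin} therefore satisfy, for all $k\in\Z$ and $T>0$,
\begin{equation}\label{eq:linest}
|(b,\vu)|_{k,\infty}+\min(1,2^{2k})|(b,\vu)|_{k,1}\lesssim|(b_0,\vu_0)|_k+|(f,\vg)|_{k,1}.
\end{equation}

\section{A global existence result}\label{s:global}

In view of \eqref{eq:h}, we measure the data by
$$
I:=\|(b_0,\nabla b_0,\vu_0)\|_{B^s}+\tau\|\nabla({\rm Id}-\sigma\Delta)^{-1}j_{0,0}\|_{B^s}+\ep\|(j_{0,0},\vj_{1,0})\|_{B^s}.
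$$

\begin{Theorem}\label{th:global}
There exist $\eta,C>0$, depending only on $\Omega$, $\delta$, $\mu$ and the functions $k_i$, with the following property. If \eqref{eq:stab} holds and $I\leq\eta$, then \eqref{eq:NSrad} has a global solution with $(b,\vu)\in E$, $(j_0,\vj_1)\in C_b(\R_+;B^s)$ and
\begin{equation}\label{eq:unif}
\|(b,\vu)\|_E+\cL\cM\|\vj_1\|_{L^1(\R_+;B^s+B^{s+1})}\leq CI.
\end{equation}
On any interval $[0,T]$, it is the only solution with $(b,\nabla b,\vu,j_0,\vj_1)\in C([0,T];B^s)$ and $\nabla^2\vu\in L^1(0,T;B^s)$.
\end{Theorem}

By Subsection \ref{ss:rad}, the problem reduces to solving
\begin{equation}\label{eq:red}
\d_t(b,\vu)=F(b,\vu,\vh-\nabla\cK b),\quad\hbox{where }\ \|\vh\|_{L^1(\R_+;B^s)}\lesssim I.
\end{equation}
This is \eqref{eq:lin} with
\begin{align*}
f&=-\vu\cdot\nabla b-k_1(b)\div\vu,\\
\vg&=-\vu\cdot\nabla\vu+k_2(b)\cA\vu-k_3(b)\nabla b-\tfrac1nk_4(b)\nabla\cK b+\tfrac1n(1+k_4(b))\vh.
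\end{align*}

\subsection{A priori estimates}

Let $\Pi_N$ be the orthogonal projector onto the frequencies $N^{-1}\leq|\xi|\leq N$. In \eqref{eq:red}, replace $F$ by $\Pi_NF$ and the data by their projections. Picard iteration gives a maximal solution $(b,\vu)$ with values in $\Pi_NL^2$, which is global if it stays bounded. It satisfies \eqref{eq:lin} with sources $\Pi_Nf$ and $\Pi_N\vg$.

Set $Y:=\|(b,\vu)\|_{E_T}$ and assume that $Y\leq1$. The product and composition laws, \eqref{eq:L2} and \eqref{eq:K} give
\begin{equation}\label{eq:fg}
\|(f,\vg)\|_{L^1(0,T;B^s)}\lesssim\|\vh\|_{L^1(\R_+;B^s)}+Y^2.
\end{equation}
Hence, by \eqref{eq:linest},
\begin{equation}\label{eq:step1}
\sum_k2^{ks}\Bigl(|(b,\vu)|_{k,\infty}+\min(1,2^{2k})|(b,\vu)|_{k,1}\Bigr)\lesssim I+Y^2.
\end{equation}
It remains to bound $\nabla b$ and $\nabla^2\vu$ for $k\geq0$. Let $\phi:=\Delta^{-1}\div\vu$ and $\psi:=b+\phi$. For any solution of \eqref{eq:lin},
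\begin{equation}\label{eq:psi}
\d_t\psi+b+\tfrac1n\cK b=f+\Delta^{-1}\div\vg.
\end{equation}
In our case this reads
$$
\d_t\psi+\Pi_N(\vu\cdot\nabla\psi)+\psi=-\tfrac1n\cK\psi+\phi+\tfrac1n\cK\phi+\Pi_Nf_1,
$$
where $f_1:=\vu\cdot\cQ\vu-k_1(b)\div\vu+\Delta^{-1}\div\vg$ has norm $\lesssim I+Y^2$ in $L^1(0,T;B^{s+1})$. Apply $\ddk$ and take the $L^2$ scalar product with $\ddk\psi=\Pi_N\ddk\psi$. Using \eqref{eq:K}, we obtain for $t\leq T$
\begin{multline*}
|\psi(t)|_k+\int_0^t|\psi|_k\leq|\psi(0)|_k+\tfrac1n|\psi|_{k,1}+2|\phi|_{k,1}+|f_1|_{k,1}\\
+\int_0^T\Bigl(\|\div\vu\|_{L^\infty}|\psi|_k+\|[\vu\cdot\nabla,\ddk]\psi\|_{L^2}\Bigr).
\end{multline*}
As $n\geq2$, taking $t=T$ first allows us to absorb $\frac1n|\psi|_{k,1}$. We multiply by $2^{k(s+1)}$ and sum over $k\geq0$. The last integral contributes at most $CY^2$, by the commutator estimate. Since $2^k|\phi|_{k,p}\lesssim|\vu|_{k,p}$, all terms in $\phi$ are bounded by \eqref{eq:step1}. For $b=\psi-\phi$ we thus get
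$$
\sum_{k\geq0}2^{ks}\bigl(|\nabla b|_{k,\infty}+|\nabla b|_{k,1}\bigr)\lesssim I+Y^2.
$$
Finally, the velocity equation and the ellipticity of $\cA$ give
$$
|\nabla^2\vu|_{k,1}\lesssim|\vu_0|_k+|\nabla b|_{k,1}+|\vg|_{k,1}.
$$
Altogether, $Y\leq C(I+Y^2)$. Now $Y$ is continuous in $T$, and is $\lesssim I$ at $T=0$. So if $\eta$ is small enough, the approximate solutions are global and satisfy $\|(b,\vu)\|_E\lesssim I$.

\subsection{Compactness and existence}

For functions of $(t,x)$, the symbol $\rightharpoonup$ denotes convergence against test functions in $C_c^\infty([0,\infty)\times\Omega)$. These need not vanish at $t=0$. The following lemma will be used twice.

\begin{Lemma}\label{l:compact}
Let $(b^N,\vu^N)$ be bounded in $E$ and $\vq^{\,N}$ be bounded in $L^1(0,T;B^s)$ for all finite $T$. Assume that
$$
\d_t(b^N,\vu^N)=\Pi_NF(b^N,\vu^N,\vq^{\,N}),
$$
or that the same holds without $\Pi_N$, and that the data tend to $(b_0,\vu_0)$ as distributions. Then, along a subsequence and for all finite $T$,
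\begin{equation}\label{eq:strong}
b^N\to b\ \hbox{ in }C([0,T];L^2_{loc}),\qquad\vu^N\to\vu\ \hbox{ in }L^2(0,T;L^2_{loc}),
\end{equation}
and $\|(b,\vu)\|_E\leq\liminf\|(b^N,\vu^N)\|_E$. If in addition $\vq^{\,N}\rightharpoonup\vq$ with $\vq\in L^1(0,T;B^s)$ for all finite $T$, then $(b,\vu)$ belongs to $E$ and solves $\d_t(b,\vu)=F(b,\vu,\vq)$ with data $(b_0,\vu_0)$.
\end{Lemma}

\begin{proof}
By the embeddings and \eqref{eq:L2}, $b^N$ is bounded in $L^\infty(0,T;H^1_{loc}\cap L^\infty)$ and $\vu^N$ in $L^2(0,T;H^1_{loc})$. By the equations, $\d_tb^N$ is bounded in $L^2(0,T;B^s)$ and $\d_t\vu^N$ in $L^1(0,T;B^s)$, and $B^s\hookrightarrow L^2_{loc}$. Under these bounds, the Aubin-Lions-Simon lemma \cite[Cor. 4]{Si} gives \eqref{eq:strong}. Each dyadic block converges weakly in $L^2(0,T;L^2)$, and Fatou's lemma gives the bound on the norm.

The convection terms pass to the limit, since $\vu^N$ converges strongly and $\nabla(b^N,\vu^N)$ weakly in $L^2(0,T;L^2_{loc})$. The other nonlinear terms have the form $k_i(b^N)z^N$. Here $k_i(b^N)\to k_i(b)$ in $C([0,T];L^2_{loc})$, while $z^N$ is bounded in $L^1(0,T;L^2_{loc})$ and $z^N\rightharpoonup z\in L^1(0,T;L^2_{loc})$. Approximating $k_i(b)$ by smooth functions in $C([0,T];L^2_{loc})$ shows that $k_i(b^N)z^N\rightharpoonup k_i(b)z$.

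The projectors disappear in the limit. Indeed, $F(b^N,\vu^N,\vq^{\,N})$ is bounded in $L^1(0,T;\dot H^s)$, and $\Pi_N\varphi\to\varphi$ in $L^\infty(0,T;\dot H^{-s})$ for every test function $\varphi$, as $s<n/2$. We obtain the equations and the initial condition in weak form. They show that each dyadic block is continuous in time, so $(b,\nabla b,\vu)\in C(\R_+;B^s)$ by uniform convergence of the dyadic series.
\end{proof}

We apply the lemma to the approximate solutions, with $\vq^{\,N}=\vh-\nabla\cK b^N$. The operator $\cK$ is bounded, hence weakly continuous, on $L^2(0,T;\dot H^s)$. So $\vq^{\,N}\rightharpoonup\vh-\nabla\cK b$, and we get a solution of \eqref{eq:red} with $\|(b,\vu)\|_E\lesssim I$. By \eqref{eq:q}, \eqref{eq:K}, \eqref{eq:lin} and \eqref{eq:fg}, it also satisfies
\begin{equation}\label{eq:extra}
\sum_k2^{ks}\Bigl(|f|_{k,1}+\min(1,2^k)|(\d_tb,\d_t\vu,\vq)|_{k,1}\Bigr)\lesssim I.
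\end{equation}
Define $(j_0,\vj_1)$ by \eqref{eq:Duhamel}. It belongs to $C_b(\R_+;B^s)$ by \eqref{eq:Sbound}, and \eqref{eq:extra} completes the proof of \eqref{eq:unif}.

\subsection{Uniqueness}

Let $(b,\vu)$ be the above solution of \eqref{eq:red}, and let $(b^*,\vu^*)$ be another one on a bounded interval $[0,T]$, not necessarily small. Set $\vq^{\,*}:=\vh-\nabla\cK b^*$, $\db:=b^*-b$, $\du:=\vu^*-\vu$ and $\dk_i:=k_i(b^*)-k_i(b)$. Then
\begin{align*}
\d_t\db+\vu^*\cdot\nabla\db&=-\du\cdot\nabla b-(1+k_1(b))\div\du-\dk_1\,\div\vu^*,\\
\d_t\du-\cA\du&=k_2(b)\cA\du-\vu\cdot\nabla\du+\vec R,
\end{align*}
with
\begin{multline*}
\vec R:=-\du\cdot\nabla\vu^*-(1+k_3(b))\nabla\db-\tfrac1n(1+k_4(b))\nabla\cK\db\\
+\dk_2\,\cA\vu^*-\dk_3\nabla b^*+\tfrac1n\dk_4\,\vq^{\,*}.
\end{multline*}
With time norms taken over $(0,t)$, let
$$
X(t):=\|\db\|_{L^\infty(\dot B^s_{2,\infty})},\qquad U(t):=\|\du\|_{L^\infty(\dot B^{s-1}_{2,\infty})}+\|\du\|_{\tilde L^1(\dot B^{s+1}_{2,\infty})}.
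$$
Both are finite; for $U$ this is because the second product law puts the source of the equation for $\du$ in $L^1(0,T;\dot B^{s-1}_{2,\infty})$.

We have $\dk_i=(k_i'(0)+\Phi_i(b,b^*))\db$ with $\Phi_i$ smooth and $\Phi_i(0,0)=0$. Hence $\|\dk_i(t)\|_{\dot B^s_{2,\infty}}\leq C_TX(t)$, where $C_T$ may depend on both solutions. By \eqref{eq:K}, $\|\cK\db(t)\|_{\dot B^s_{2,\infty}}\leq X(t)$. The second product law now gives
$$
\|\vec R\|_{\dot B^{s-1}_{2,\infty}}\leq C_T\,\chi\,(X+U),\qquad\chi:=1+\|(\nabla^2\vu^*,\nabla b^*,\vq^{\,*})\|_{B^s}\in L^1(0,T).
$$
It also bounds $k_2(b)\cA\du-\vu\cdot\nabla\du$ in $\tilde L^1(\dot B^{s-1}_{2,\infty})$ by $C\|(b,\vu)\|_EU(t)$, with $C$ independent of $T$. For small $\eta$, this term is absorbed in the blockwise estimate for $\d_t-\cA$, and so
$$
U(t)\leq C_T\int_0^t\chi\,(X+U).
$$
The energy estimate for $\ddk\db$, the commutator estimate and Gronwall's lemma give $X(t)\leq C_T\|\du\|_{L^1(0,t;B^{s+1})}$. As $\du\in L^1(0,T;B^s\cap B^{s+2})$, we have
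$$
\|\du\|_{L^1(0,t;B^{s+1})}\leq\sum_k\min\bigl(U(t),C_T2^{-|k|}\bigr)\leq C_TU(t)\log\bigl(e+1/U(t)\bigr).
$$
Thus $U(t)\leq C_T\int_0^t\chi\,U\log(e+1/U)$. Osgood's lemma \cite[Lemma 3.4]{BCD} yields $U=0$, and then $X=0$. The radiative unknowns coincide by \eqref{eq:Duhamel}. This proves Theorem \ref{th:global}.\qed

\subsection{Study of the limit system}

Recall that here $\ep=\theta=0$. If $\tau=0$, no data are prescribed for $j_0$, which equals $({\rm Id}-\sigma\Delta)^{-1}b$.

\begin{Theorem}\label{th:lim}
Let $0\leq\tau\leq(1-\delta)n$, $\sigma\geq0$ and $I\leq\eta$. Then \eqref{eq:lim} has a global solution with $(b,\vu)\in E$ and
$$
\|(b,\vu)\|_E+\tau\|\nabla K^{-1}j_0\|_{\tilde L^\infty(B^s)}+(1+\sigma)^{-1}\|\nabla(j_0-b)\|_{L^1(\R_+;B^s)}\leq CI.
$$
It is unique among the solutions whose fluid part lies in the uniqueness class of Theorem \ref{th:global}.
\end{Theorem}

\begin{proof}
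System \eqref{eq:lim} also reduces to \eqref{eq:red}, so only the bounds on $j_0$ are new. The first one follows from $|j_0|_{k,\infty}\leq|j_{0,0}|_k+|b|_{k,\infty}$. For $k\geq0$, the second one follows from \eqref{eq:extra}, as $\nabla j_0=-\vq$. For $k<0$, the equation $(\tau\d_t+K)(j_0-b)=\sigma\Delta b-\tau\d_tb$ gives
$$
K(2^k)\,|j_0-b|_{k,1}\lesssim\tau|j_{0,0}-b_0|_k+\sigma|\Delta b|_{k,1}+\tau|\d_tb|_{k,1},
$$
and we use \eqref{eq:extra} again.
\end{proof}

This contains the results of \cite[Th. 5.2 and 7.2]{DD2} on the limit systems.

\subsection{The periodic case}\label{ss:torus}

On $\T^n$, we add the modulus of the mean value to every Besov norm, and the supremum in time of the means of $b$ and $\vu$ to the norm of $E_T$. The four standard facts of Section \ref{s:frame} remain true. We let $\Pi_N$ and $\cP$ keep the zero mode, so that the formulas of Subsection \ref{ss:rad} also hold at $\xi=0$. The means of $b$ and $\vu$ are bounded by integrating \eqref{eq:lin} and using \eqref{eq:fg}. Those of $\db$ and $\du$ are bounded by integrating their equations in the same way.

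The only other change is that \eqref{eq:L2} holds uniformly in $T$ only after the means are removed. In \eqref{eq:fg} and in $f_1$, this produces extra terms in which a factor of size $Y$ in $L^\infty(0,T;B^{s+1})$ multiplies $\nabla b$, $\nabla\cK b$, $\nabla\vu$ or $\cQ\vu$. The nonzero frequencies are bounded from below. So $Y$ controls the first three of these in $L^1(0,T;B^s)$ and the last one in $L^1(0,T;B^{s+1})$, and the extra terms are again $\lesssim Y^2$. The next two sections apply without change.

\section{Weak convergence}

\begin{Theorem}\label{th:conv}
Let $\ep\to0$, with coefficients that satisfy \eqref{eq:stab} and $(\tau^\ep,\sigma^\ep)\to(\tau,\sigma)\in[0,\infty)^2$. Consider data such that $I^\ep\leq\eta$, with $j_{0,0}^\ep$ bounded in $B^s+B^{s+1}$ and $\vj_{1,0}^{\,\ep}$ bounded in $B^s$. Assume that, as distributions, $(b_0^\ep,\vu_0^\ep)\to(b_0,\vu_0)$ and, if $\tau>0$, $j_{0,0}^\ep\to j_{0,0}\in B^s+B^{s+1}$.

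Then the solutions of Theorem \ref{th:global} converge to the solution $(b,\vu,j_0)$ of Theorem \ref{th:lim} with the limit data. More precisely, $(b^\ep,\vu^\ep)$ converges as in \eqref{eq:strong} and $j_0^\ep\rightharpoonup j_0$. Moreover, $\vj_1^{\,\ep}=O(1/(\cL\cM))$ in $L^1(\R_+;B^s+B^{s+1})$.
\end{Theorem}

\begin{proof}
The last assertion is part of \eqref{eq:unif}. The dyadic blocks of the data converge weakly in $L^2$, so the limit data satisfy $I\leq\eta$ by Fatou's lemma.

The family $(b^\ep,\vu^\ep)$ is bounded in $E$. By \eqref{eq:q}, \eqref{eq:K} and \eqref{eq:h}, $\vq^{\,\ep}$ is bounded in $L^1(0,T;B^s)$ for finite $T$. By \eqref{eq:Sbound}, $j_0^\ep$ is bounded in $L^\infty(\R_+;L^n+L^\infty)$. From any sequence $\ep\to0$ we can thus extract a subsequence along which \eqref{eq:strong} holds and $j_0^\ep\rightharpoonup j_0\in L^\infty(\R_+;L^n+L^\infty)$.

We have $\theta^\ep\to0$ and $\theta^\ep\vq^{\,\ep}(0)=\ep\vj_{1,0}^{\,\ep}\to0$. So the last equation of \eqref{eq:full} gives $\vq^{\,\ep}\rightharpoonup-\nabla j_0$. The second one then gives $\tau\d_tj_0+j_0-\sigma\Delta j_0=b$, with data $j_{0,0}$ if $\tau>0$. Solving this equation, we see that $-\nabla j_0$ has the form \eqref{eq:q}, and hence belongs to $L^1(0,T;B^s)$ for finite $T$.

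By Lemma \ref{l:compact}, $(b,\vu)\in E$ and $(b,\vu,j_0)$ solves \eqref{eq:lim}. That solution is unique, so the whole family converges.
\end{proof}

If the data are only assumed to be bounded as above and $\tau=0$, the conclusion holds along a subsequence, since one can extract a weak limit of $(b_0^\ep,\vu_0^\ep)$.

\section{The non-equilibrium, equilibrium and Poisson regimes}\label{s:regimes}

The solution norms of \cite{DD2} also contain weighted norms of the radiative unknowns. We did not need them above, and we now deduce them from \eqref{eq:Duhamel}. In this section $\ep<1$, and the constants also depend on those implicit in (N), (E) and (P).

\subsection{Estimates for the radiative unknowns}

Up to equivalence, the norm of the data in \cite{DD2} is\footnote{When $\cL^2\cL_s\to+\infty$ in (N), $w$ is equivalent to the weight $\max(1,\min(\rho,\ep^2\cM/\rho))$ of the middle frequency estimate in \cite[Sec. 5.1.1]{DD2}, on which the norm $X_\infty$ there is modeled.}
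$$
X_0:=\|(b_0,\nabla b_0,\vu_0,w(D)j_{0,0},\vj_{1,0})\|_{B^s},\qquad
w:=\begin{cases}1+\rho/K&\hbox{in (N)},\\1&\hbox{in (E)},\\\min(1,\tau+\rho)&\hbox{in (P)}.\end{cases}
$$
Let $\rho_1:=\min(1,\rho)$. In each regime, $\cL\cM\gtrsim1$, $\sigma\lesssim1$ and
\begin{equation}\label{eq:w}
\ep+\rho_1+\frac{\tau\rho}K+\frac\tau{\tau+\sigma}\lesssim w\lesssim1+\min\Bigl(\rho,\frac{\cL\cM}\rho\Bigr).
\end{equation}
To check this, use $\rho/K\leq1/(\sigma\rho)=n\cL^2\cM/\rho$ in (N), and $\rho/K\leq\sigma^{-1/2}$ in (E) and (P).

We introduce the damped modes
$$
\zeta_0:=j_0-K^{-1}b,\qquad\vec\zeta_1:=\vj_1+\frac{\nabla K^{-1}b}{\cL\cM},\qquad\fj_0:=j_0-b-\tau\div\vu,
$$
$$
\vec\fj_1:=\vj_1+\frac{\nabla j_0}{\cL\cL_s}-\frac{\nabla b}{\cL\cL_s\cM}\ \hbox{ in (N) and (P)},\qquad\vec\fj_1:=\vj_1+\frac{\nabla b}{\cL\cM}\ \hbox{ in (E)}.
$$
We denote by $[z]^\ell_\alpha$, $[z]^m_\alpha$ and $[z]^h_\alpha$ the sums of $2^{k\alpha}|z|_{k,1}$ over $2^k\lesssim1$, over $1\lesssim2^k\lesssim\cL\cM$ and over $2^k\gtrsim\cL\cM$. The constants in these thresholds are arbitrary but fixed.

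\begin{Theorem}\label{th:regimes}
Assume \eqref{eq:stab} and one of {\rm(N)}, {\rm(E)}, {\rm(P)}. There is $\eta'>0$, independent of $\ep$, such that if $X_0\leq\eta'$, then \eqref{eq:NSrad} has a unique global solution, and
\begin{align}
\|(b,\vu)\|_E+\|(w(D)j_0,\vj_1)\|_{\tilde L^\infty(B^s)}&\lesssim X_0,\label{eq:R1}\\
[(j_0,\vj_1)]^\ell_{s+2}+[j_0]^m_{s+1}+\cL\cM[\vj_1]^m_s&\lesssim X_0,\label{eq:R2}\\
\tau^{-1}[\zeta_0]^\ell_{s+1}+\sigma\tau^{-1}[\zeta_0]^m_{s+2}+\theta^{-1}[(\zeta_0,\vec\zeta_1)]^h_s&\lesssim X_0,\label{eq:R3}\\
\sigma[j_0]^m_{s+2}+\min(1,\ep\cM)\,\theta^{-1}[(j_0,\vj_1)]^h_s&\lesssim X_0,\label{eq:R4}\\
(\tau+\sigma)^{-1}[\fj_0]^\ell_s+\theta^{-1}[\vec\fj_1]^\ell_s&\lesssim X_0.\label{eq:R5}
\end{align}
In {\rm(N)} and {\rm(P)}, we also have $\theta^{-1}[\vec\fj_1]^m_s\lesssim X_0$. Finally, any family of data with $X_0\leq\eta'$ satisfies the bounds required in Theorem \ref{th:conv}.
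\end{Theorem}

\begin{proof}
By \eqref{eq:w}, $I+\|j_{0,0}\|_{B^s+B^{s+1}}\lesssim X_0$. So Theorem \ref{th:global} applies, and the last assertion holds. Below, all weights are evaluated at $\rho=2^k$, and $c_k$ denotes any sequence with $\sum_k2^{ks}c_k\lesssim X_0$. By \eqref{eq:extra},
$$
|f|_{k,1}+\rho_1|(\nabla b,\d_tb,\d_t\vu,\vq)|_{k,1}\leq c_k.
$$

\noindent\emph{Proof of \eqref{eq:R1}.} By \eqref{eq:Sbound} and $\tau|\Gamma|\leq\tau\Gamma_0\leq1$, the diagonal entries of $S$ are bounded, and the other two are $\lesssim r:=\min(1,\rho/(\cL\cM))$. The source term in \eqref{eq:Duhamel} contributes at most $C|b|_{k,\infty}$. This gives \eqref{eq:R1}, because $r\lesssim w$, $wr\lesssim1$ and $w\lesssim1+\rho$ by \eqref{eq:w}.

\smallbreak\noindent\emph{Proof of \eqref{eq:R2}.} Differentiating \eqref{eq:Duhamel} and using \eqref{eq:Gamma}, we find
\begin{multline*}
\d_t\vj_1=-\frac1{\cL\cM}\nabla\bigl(\Gamma*\d_tb+\Gamma b_0+\tau\Gamma'j_{0,0}\bigr)\\
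-(\tau\Gamma'+K\Gamma)\cQ\vj_{1,0}-\theta^{-1}e^{-t/\theta}\cP\vj_{1,0}.
\end{multline*}
If $\rho\lesssim\cL\cM$, then $H\approx K$, so that $K\Gamma\prec1$; moreover $\rho/(\cL\cM)\lesssim\rho_1$. Using \eqref{eq:prec}, and then $\nabla j_0=-\vq-\ep\d_t\vj_1$, we get
\begin{equation}\label{eq:dtj}
|\d_t\vj_1|_{k,1}+\rho_1|\nabla j_0|_{k,1}\leq c_k\quad\hbox{for }\rho\lesssim\cL\cM.
\end{equation}
Together with the bound on $\vq$, this gives \eqref{eq:R2}.

\smallbreak\noindent\emph{Proof of \eqref{eq:R3} and \eqref{eq:R4}.} By \eqref{eq:fine}, \eqref{eq:rho} and $\theta\leq\tau/H$, every entry of $S$ is $\prec\tau/H$. The pair $J:=(K^{-1}b,-\nabla K^{-1}b/(\cL\cM))$ is the steady solution of the radiative equations for frozen $b$, and its symbol is bounded by \eqref{eq:rho}. Hence $\zeta:=(\zeta_0,\vec\zeta_1)=(j_0,\vj_1)-J$ satisfies $\zeta=S\zeta(0)-S*\d_tJ$, and
$$
\frac H\tau\,\rho_1|\zeta|_{k,1}\lesssim\rho_1\bigl(|(b_0,j_{0,0},\vj_{1,0})|_k+|\d_tb|_{k,1}\bigr)\leq c_k.
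$$
This gives \eqref{eq:R3}, since $H\geq1$ everywhere, $H\gtrsim\sigma\rho^2$ in the middle range, and $H\approx\cM=\tau/\theta$ in the high range. To deduce \eqref{eq:R4}, we add $J$ back. In the middle range, $\sigma\rho^2|K^{-1}b|_{k,1}\lesssim|b|_{k,1}\leq c_k$. In the high range,
$$
\theta^{-1}|J|_{k,1}\lesssim\frac{|\nabla b|_{k,1}}{\ep K}\leq\frac{c_k}{\ep\cM}\cdotp
$$

\noindent\emph{Proof of \eqref{eq:R5}.} From \eqref{eq:full} and $\d_tb+\div\vu=f$, we get
$$
\tau\d_t\fj_0+\fj_0=-\sigma\div\vq-\tau f-\tau^2\div\d_t\vu.
$$
As $\tau\lesssim(\tau+\sigma)w$, it follows that $|\fj_0|_{k,1}\leq(\tau+\sigma)c_k$ for $\rho\lesssim1$. Consequently, $|\nabla(j_0-b)|_{k,1}\leq(\tau+\sigma)c_k$ in that range. In the middle range, $|\nabla(j_0-b)|_{k,1}\leq c_k$ by \eqref{eq:dtj}. Finally, the last equation of \eqref{eq:NSrad} gives
$$
\theta^{-1}\vec\fj_1=-\d_t\vj_1+A\,\nabla(j_0-b).
$$
In (N) and (P), $A=1/(\ep\cL_s)\lesssim1$. In (E), $A=-1/\ep$ and $\tau+\sigma\lesssim\ep$. With \eqref{eq:dtj}, this proves all the bounds on $\vec\fj_1$.
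\end{proof}

\subsection{Comparison with the original statements}

We refer to the arXiv version of \cite{DD2}. Recall that $\tau^{-1}=\cL/\ep$ and $\theta^{-1}=\cL\cM/\ep$, that $\theta^{-1}\approx\cM$ in (N), and that $\ep\cM\gtrsim1$ in (N) and (P). Thus Theorem \ref{th:regimes} gives \cite[Th. 5.1, 6.1 and 7.1]{DD2} under the same smallness conditions, with every term of the solution norms except the three discussed below. Theorem \ref{th:conv} gives \cite[Th. 5.3, 6.2 and 7.3]{DD2}. Its bound on $\vj_1^{\,\ep}$ is $O(\ep)$ in (N) and (E), and $O(\cL)$ in (P).

\begin{Remark}\label{r:false}
The norms of \cite{DD2} contain $\theta^{-1}[(j_0,\vj_1)]^h_s$ in (E) and $\tau^{-1}[j_0]^m_{s+2}$ in (P). Inequality \eqref{eq:R3} has these weights with $\zeta$ in place of $j$, and \eqref{eq:R4} has these unknowns with smaller weights. A change is needed, because neither printed term is $\lesssim X_0$.

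Indeed, let $\Omega=\R^n$, and take $2^k\approx\cL\cM$ in (E) and $k=0$ in (P). As $j_0-\zeta_0=K^{-1}b$, the printed bound and \eqref{eq:R3} would give
$$
\Lambda\,2^{k(s+1)}|b|_{k,1}\lesssim X_0,\quad\hbox{with }\Lambda=\cL\hbox{ in (E) and }\Lambda=\tau^{-1}\hbox{ in (P)}.
$$
Let all the data vanish except $b_0$, whose spectrum is close to the sphere $|\xi|=2^k$. Then $\vh=0$ and $X_0\approx2^{k(s+1)}|b_0|_k$. Integrating \eqref{eq:psi} over $\R_+$ and using \eqref{eq:fg} gives $|b_0|_k\leq2|b|_{k,1}+C_kX_0^2$. Letting the amplitude of $b_0$ tend to $0$ with $\ep$ fixed, we would get $\Lambda\lesssim1$. But $\Lambda\to+\infty$ as $\ep\to0$.
\end{Remark}

\begin{Remark}\label{r:misprint}
In (N) and (P), our $\vec\fj_1$ is the mode defined by the change of unknowns in \cite[Sec. 4.1.2]{DD2}. When it is recalled in Sections 5 and 7 there, the coefficient of $\nabla j_0$ is printed as $1/(\cL\cM)$ instead of $1/(\cL\cL_s)$. By \eqref{eq:dtj}, this makes no difference for $1\lesssim\rho\lesssim\cL\cM$. As $\rho\to0$, the printed version would require a bound on $\rho\int_0^\infty|b|\,dt$, which already fails for \eqref{eq:ode}. Indeed, if $b(0)=0$, the Laplace transform of $b$ is $-\rho\,d(0)/\bigl(z^2+\rho^2z+\rho^2(1+\widehat\Gamma(z)/n)\bigr)$. At $z=i\rho\sqrt a$ the denominator is $O(\rho^3)$, so $\int_0^\infty|b|\,dt\gtrsim\rho^{-2}|d(0)|$.
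\end{Remark}

\appendix
\section{Estimates for a damped oscillator}

We prove Lemma \ref{l:kernel}. Let $\gamma:=\frac12(\tau^{-1}+\theta^{-1})\in[\frac1{2\theta},\frac1\theta]$ and $\omega^2:=\gamma^2-K/(\tau\theta)$. The solution of \eqref{eq:Gamma} is
$$
\Gamma(t)=\frac{e^{-\gamma t}}{\tau\theta}\int_0^t\cosh(\omega t')\,dt'.
$$
If $K=1$, then $\omega=\omega_0:=\frac12(\theta^{-1}-\tau^{-1})$ and $\Gamma=\Gamma_0$. For $K\geq1$, either $\omega\in[0,\omega_0]$ or $\omega$ is imaginary. In both cases $|\cosh(\omega t')|\leq\cosh(\omega_0t')$, which proves \eqref{eq:dom}. For \eqref{eq:fine}, recall that $\tau/\theta=\cM$.

\smallbreak\noindent\emph{Real $\omega$.} Here $K\leq\tau\theta\gamma^2\leq\cM$, so $H=K$. The rates $\lambda_\pm:=\gamma\pm\omega$ satisfy $\lambda_+\in[\frac1{2\theta},\frac1\theta]$ and $\lambda_-=K/(\tau\theta\lambda_+)\in[\frac K\tau,\frac{2K}\tau]$. Hence
$$
0\leq\tau\theta\,\Gamma=\int_0^te^{-\lambda_-(t-t')-\lambda_+t'}\,dt'\leq e^{-\lambda_-t/2}\int_0^\infty e^{-\lambda_+t'/2}\,dt'\leq4\theta e^{-\frac{Kt}{2\tau}}.
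$$
This bounds $K\Gamma$. The bound on $\Gamma'$ follows from $\tau\Gamma'=\theta^{-1}e^{-\lambda_+t}-\tau\lambda_-\Gamma$.

\smallbreak\noindent\emph{Imaginary $\omega$.} Here $\tau\theta\,\Gamma=e^{-\gamma t}\sin(|\omega|t)/|\omega|$. So $\tau\theta|\Gamma'|$ and $\tau\theta(\gamma+|\omega|)|\Gamma|$ are both at most $(1+\gamma t)e^{-\gamma t}\leq2e^{-t/(4\theta)}$. It remains to note that
$$
\sqrt{KH}\leq\sqrt{K\cM}=\tau\sqrt{\gamma^2+|\omega|^2}\leq\tau(\gamma+|\omega|).
$$
This proves the lemma.\qed

\end{document}
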